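\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\proj}{\mathrm{proj}}

\begin{document}

\title[Sequential Equilibrium and Stable Sets]{Sequential Equilibrium and the Axiomatic Characterization of Stable Sets in Two-Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

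\begin{abstract}
Govindan and Wilson characterized Mertens-stable sets of generic two-player extensive-form games by admissibility, invariance to embedding, and a backward induction axiom stated with quasi-perfect equilibria. We prove that the characterization holds when backward induction requires only a sequential equilibrium. The proof assigns a degree to each component of a player's responses to deviations, and identifies the stable sets as the products of components with nonzero degree. With three players, surviving backward induction in every embedding no longer implies stability.
\end{abstract}

\maketitle

\section{Introduction}

\cite{KM1986} proposed that equilibrium selection should rest on decision-theoretic axioms, chief among them invariance and backward induction. By backward induction they meant that a solution should contain a sequential equilibrium (\cite{KW1982}). The stable sets of \cite{M1989,M1991} have these properties, but they are defined by a topological condition on the graph of perturbed equilibria. An axiomatic theory has to explain why that condition is needed.

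\cite{GW2012} gave such an explanation for two-player games with generic terminal payoffs. They showed that a solution concept satisfying admissibility, backward induction and invariance to embedding can select only stable sets. Their backward induction axiom is stronger than that of Kohlberg and Mertens, however: it asks for a \textit{quasi-perfect} equilibrium. The same axiom is used in \cite{GW2025}, which treats any number of players under stronger invariance axioms. In Section 3 of that paper the authors say that they would like to state the axiom with sequential equilibria, and that their method of proof prevents it. The two notions agree in generic games (cf.\ \cite{PS2014}), but the axiom has to be applied to embeddings, and these are not generic.

The difference matters for the interpretation of the result. Quasi-perfection requires optimality against a sequence of trembles, so an axiom stated with it already assumes a form of robustness to trembles. Sequential equilibrium uses trembles only to generate beliefs, and leaves a player free whenever he is indifferent given those beliefs.

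This paper settles the question for two players. We show that, for generic payoffs, an outcome is stable if and only if it results from a sequential equilibrium of every embedding. Likewise, a closed and connected set of admissible equilibria is stable if and only if it contains the image of a sequential equilibrium of every embedding. Hence the theorem of \cite{GW2012} holds under the backward induction axiom of Kohlberg and Mertens. We also show that both equivalences fail on an open set of three-player games. We do not settle whether the stronger invariance axioms of \cite{GW2025} allow sequential equilibrium to be used with three or more players.

Like Govindan and Wilson, we eliminate an unstable set with an embedding in which outsiders choose how a player deviates. Sequential equilibrium creates two obstacles to this. First, it places no restriction on the relative sizes of the two players' trembles, so an outsider cannot be relied on to respond to both players' deviations at once. Second, it does not discipline a choice that matters only against the opponent's trembles, unless the player learns that a tremble has occurred. We avoid both obstacles by showing that stability is decided by two separate integers, one for each player. Each is the degree of a vector field on the graph of best responses to the other player's deviations. Neither depends on relative tremble sizes or on mistakes made while responding to a deviation.

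Several of our tools have precedents. Letting a player reconsider a choice in favor of a redundant strategy is a device of \cite{GW2009,GW2012}, and the latter paper uses outsiders to implement a continuous map. Computing an index in an auxiliary game where a player is forced to deviate is familiar from outside-option games (cf.\ \cite{GSS2004}), and \cite{PP2024} use a decomposition of this kind to study hyperstability of Nash components. The removal of zeros of total degree zero goes back to Hopf and to \cite{O1953}.

The plan of the paper is the following. Section \ref{axioms} recalls the axioms and the definition of stability. Section \ref{degree} splits a strategy into play on the path, deviations and responses, and defines the degree. Section \ref{main} contains the main result, Theorem \ref{mainthm}, together with the embedding used to prove it and the three-player example. The proofs omitted from the text are in the Appendix.

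\section{Stability and its Axioms}\label{axioms}

\subsection{Preliminary Definitions and Notation}
Let $\Gamma$ be a finite game tree with perfect recall, player set $\N$ and terminal nodes $Z$. Nature's moves have positive probabilities, and $\pi(z)$ is the product of those on the path to $z$. Payoffs are given by $u \in \R^{\N \times Z}$. A statement holds for \textit{generic} $u$ if it holds outside a closed set of Lebesgue measure zero. The normal form is denoted $G$, with pure strategies $S_n$ and mixed strategies $\Sigma_n$.

We use the sequence form of \cite{vS1996}. Write $\tau_n(z)$ for the sequence of $n$'s actions on the path to $z$, and $\tau_h$ for the sequence of his actions leading to his information set $h$. A \textit{flow} of player $n$ is a real vector $x$, indexed by his sequences, such that $x(\tau_h) = \sum_a x(\tau_h a)$ at each of his information sets $h$. A \textit{plan} is a nonnegative flow with $x(\emptyset) = 1$. The plans form a polytope $X_n$, and there is a linear map $q_n$ from $\Sigma_n$ onto $X_n$ through which outcomes and payoffs factor. Let $q \equiv \times_n q_n$. We regard sets of equilibria as subsets of $\times_n X_n$. An equilibrium is \textit{admissible} if no player's strategy in it is weakly dominated.

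\subsection{Embeddings and Axioms}
The following definition and axioms are those of \cite{GW2012}, except for the weakening of Axiom B.

\begin{definition}\label{embedding}
An \textit{embedding} of $G$ is a finite extensive-form game with perfect recall, played by $\N$ and a set $O$ of \textit{outsiders}, together with multiaffine maps $f_n: \tilde\Sigma_n \times \tilde\Sigma_O \to \Sigma_n$, $n \in \N$. Writing $\tilde G$ for its normal form and $f \equiv (f_n)_{n \in \N}$, we require for each $n \in \N$ that:
\begin{itemize}
\item[(E1)] $f_n(\cdot, \tilde\sigma_O)$ is onto $\Sigma_n$ for every profile $\tilde\sigma_O$ of the outsiders;
\item[(E2)] $\tilde G_n = G_n \circ f$.
\end{itemize}
\end{definition}

The \textit{image} of a profile $\tilde\sigma$ is $q(f(\tilde\sigma))$. By (E1) and (E2), the image of an equilibrium is an equilibrium. We call a mixed profile \textit{sequential} if it is realization equivalent to the strategy profile of a sequential equilibrium.

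A \textit{solution concept} assigns to each game a nonempty collection of nonempty, closed and connected sets of equilibria, called solutions.

\begin{itemize}
\item[(A)] \textbf{Admissibility}: every equilibrium in a solution is admissible.
\item[(B)] \textbf{Backward Induction}: every solution of an extensive-form game contains a sequential profile.
\item[(I)] \textbf{Invariance to Embedding}: for every embedding, the solutions of $G$ are the images of the solutions of $\tilde G$.
\end{itemize}

\begin{definition}
A closed set of equilibria is \textit{sequentially robust} if it contains the image of a sequential profile of every embedding. An outcome is sequentially robust if the set of all equilibria that induce it is.
\end{definition}

Under Axioms B and I, every solution is sequentially robust.

\subsection{Stable Sets}
For $\e \in (0,1)$, let $Q_\e$ be the set of $\eta \in \times_n \R^{S_n}_+$ with $\sum_{s} \eta_n(s) \le \e$ for each $n$. In the perturbed game $G(\eta)$, player $n$ must choose $\sigma_n \ge \eta_n$. Let $\mathcal{E}_\e \subset Q_\e \times (\times_n \Sigma_n)$ be the graph of equilibria of these games and $\proj$ the projection to $Q_\e$. For $\mathcal{X} \subset \mathcal{E}_\e$, let $\partial \mathcal{X}$ be its part over the boundary $\partial Q_\e$ and $\mathcal{X}_0$ its part over $0$. Cohomology is \v{C}ech cohomology with rational coefficients.

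\begin{definition}[\cite{M1989,M1991}]
A set is \textit{stable} if it equals $\{q(\sigma) \mid (0,\sigma) \in \mathcal{X}\}$ for some $\e$ and some closed $\mathcal{X} \subset \mathcal{E}_\e$ such that:
\begin{enumerate}
\item for each neighborhood $V$ of $\mathcal{X}_0$ in $\mathcal{X}$, the set $V \setminus \partial\mathcal{X}$ has a connected component whose closure is a neighborhood of $\mathcal{X}_0$ in $\mathcal{X}$;
\item $\proj: (\mathcal{X}, \partial\mathcal{X}) \to (Q_\e, \partial Q_\e)$ induces a nonzero map in cohomology.
\end{enumerate}
\end{definition}

We use two known facts.
\begin{itemize}
\item[(S1)] A stable set is a closed and connected set of admissible equilibria. Each of its neighborhoods contains an equilibrium of $G(\eta)$ for all sufficiently small $\eta$ (\cite{M1989}).
\item[(S2)] Stability satisfies Axioms A, B and I (cf.\ \cite{GW2012}). In particular, stable sets are sequentially robust.
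\end{itemize}

\section{Deviations, Responses and their Degree}\label{degree}

Except in subsections \ref{three} and \ref{proofthree} there are two players, and $m$ always denotes the opponent of $n$. Payoffs extend to bilinear functions of flows:
\[
U_n(x_n, x_m) \equiv \sum_{z \in Z} \pi(z)\, u_n(z)\, x_n(\tau_n(z))\, x_m(\tau_m(z)).
\]
Throughout this section we fix an equilibrium $x^*$, with outcome $P \in \Delta(Z)$ and payoffs $v_n$.

\subsection{Deviations and responses}
An information set is \textit{on path} if $P$ reaches it with positive probability. An action at such a set is \textit{used} if it is taken with positive probability, and is a \textit{deviation} otherwise. A sequence is a \textit{path sequence} if all its actions are used, a \textit{deviation sequence} if it contains a deviation, and a \textit{response sequence} in the remaining case. By perfect recall, the sequence leading to an on-path information set is a path sequence. A response sequence $\tau$ therefore consists of a path sequence $\tau^\circ$ followed by actions at off-path information sets. The path to a terminal node of probability zero contains a deviation, which gives:
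\begin{equation}\label{fact}
\text{if $\tau_m(z)$ is a response sequence, then $\tau_n(z)$ is a deviation sequence.}
\end{equation}

For a flow $x$ of player $n$, let $d(x)$ be its restriction to deviation sequences; for a strategy $\sigma$ we write $d(\sigma)$ for $d(q_n(\sigma))$. These restrictions form a vector space $E_n$. Let $D_n$ be the cone of nonnegative vectors in $E_n$. Let $|d|$ be the sum of the coordinates of $d$ over the sequences that end with a deviation, and put $T_n \equiv \{d \in D_n \mid |d| = 1\}$. The strictly positive vectors in $D_n$ and $T_n$ form their relative interiors $D_n^\circ$ and $T_n^\circ$. Every $\theta \in T_n$ equals $d(x)$ for some plan $x$: draw one deviation with the probabilities given by $\theta$, play toward it, take it, continue as in $\theta$, and avoid all other deviations.

Let $Y_n$ be the polytope of plans that agree with $x^*_n$ on path sequences. The profiles with outcome $P$ are exactly those in $Y_1 \times Y_2$.

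The \textit{skeleton} of a flow is its restriction to path and deviation sequences. Given a skeleton $k$ and $y \in Y_n$, let $k * y$ be the flow with skeleton $k$ whose value at each response sequence $\tau$ is $k(\tau^\circ)\, y(\tau) / x^*_n(\tau^\circ)$. Every plan has this form. Let $k_n^*$ be the skeleton of $x_n^*$, so that $k_n^* * y = y$. Let $L_n$ be the space of skeletons $o$ with $o(\emptyset) = 0$ and $d(o) = 0$. Fix a linear map $J_n$ from $E_n$ to skeletons with $(J_n\rho)(\emptyset) = 0$ and $d(J_n \rho) = \rho$.

For $d \in E_n$ and $y \in Y_m$ define
\[
\ell_n(d,y) \equiv -U_n\big((J_n d) * x^*_n,\, y\big), \qquad
w_m(d,y) \equiv \sum_{z} \pi(z)\, u_m(z)\, d(\tau_n(z))\, y(\tau_m(z)),
\]
where the sum runs over the $z$ for which $\tau_m(z)$ is a response sequence. Thus $\ell_n$ is the deviator's loss and $w_m$ is the responder's payoff. Let $\BR_m(d)$ be the set of maximizers of $w_m(d, \cdot)$ in $Y_m$.

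\begin{lemma}\label{basic}
The following statements hold:
\begin{enumerate}
\item $U_n(x,y) = v_n - \ell_n(d(x), y)$ for all $x \in X_n$ and $y \in Y_m$.
\item For every flow $x$ of player $n$, the maximizers of $U_m(\cdot, x)$ in $Y_m$ form $\BR_m(d(x))$. Each of them also maximizes $y \mapsto U_m(k * y, x)$ for every nonnegative skeleton $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{fact}, $U_n(x,y)$ depends on $x$ only through its skeleton, which is $k_n^* + o + J_n d(x)$ for some $o \in L_n$. Again by \eqref{fact}, the contributions of $k_n^*$ and $o$ do not depend on $y \in Y_m$. The first is $v_n$. The second is zero, because $x^*$ is an equilibrium and $k_n^* \pm t o$ is nonnegative for small $t$. This proves (1).

The polytope $Y_m$ is a product, with one factor for each off-path information set $h$ such that $\tau_h$ is a path sequence, and $w_m(d(x), \cdot)$ is a sum of one term for each factor. In $U_m(k*y, x)$ these terms appear with the nonnegative weights $k(\tau_h)/x^*_m(\tau_h)$, and no other term depends on $y$. This proves (2).
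\end{proof}

We say that $y \in Y_m$ \textit{deters} if $\ell_n(\cdot, y) \ge 0$ on $T_n$, and \textit{deters strictly} if $\ell_n(\cdot,y) > 0$ on $T_n$. By Lemma \ref{basic}, the equilibria with outcome $P$ are the pairs of deterring plans. Define
\begin{align*}
B_n &\equiv \{(d,y) \in T_n \times Y_m \mid y \in \BR_m(d) \text{ and } y \text{ deters}\},\\
M_n &\equiv \{(d,y) \in T_n^\circ \times Y_m \mid y \in \BR_m(d)\},\\
A_m &\equiv \{y \in Y_m \mid y \text{ deters and } y \in \BR_m(d) \text{ for some } d \in T_n^\circ\}.
\end{align*}
With two players, an undominated strategy is a best reply to a completely mixed strategy (\cite{P1984}, Lemma 4). Hence every admissible equilibrium with outcome $P$ belongs to $A_1 \times A_2$.

\begin{remark}
If player $n$ has no deviations, then $Y_m$ is a single point, by \eqref{fact}. In that case we put $A_m \equiv Y_m$, assign it degree $1$, and omit from all constructions the objects that concern deviations of $n$.
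\end{remark}

\subsection{Generic payoffs}
By \eqref{fact}, for $o_n \in L_n$ and $o_m \in L_m$ the number $U_n(o_n * y_n, o_m * y_m)$ does not depend on $(y_n,y_m)$. We denote it $U_n(o_n,o_m)$. The next proposition is proved in subsection \ref{proofgeneric}, and from here on we assume its conclusions.

\begin{proposition}\label{generic}
For generic $u$ there are finitely many equilibrium outcomes, and for each of them and each $n$:
\begin{itemize}
\item[(G1)] the bilinear form $U_n$ on $L_n \times L_m$ is nondegenerate;
\item[(G2)] a face of $Y_m$ that contains a deterring plan contains a strictly deterring plan;
\item[(G3)] for each $d \in T_n^\circ$, the map $y \mapsto w_m(\cdot, y)$ is injective on $\BR_m(d)$;
\item[(G4)] there is $\kappa > 0$ such that $\ell_n(d,y) \ge \kappa$ for all $(d,y) \in B_n$.
\end{itemize}
\end{proposition}

Let $B_n^\circ$ be the set of $(d,y) \in M_n$ such that $y$ deters strictly. It is open in $M_n$ and in $B_n$. For a connected component $K$ of $A_m$, let $V_K \equiv \{(d,y) \in B^\circ_n \mid y \in K\}$. Put $E^0_n \equiv \{d \in E_n \mid |d| = 0\}$.

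\begin{lemma}\label{structure}
The space $M_n$ is homeomorphic to an open subset of $E_n^0$. The set $A_m$ is a finite union of polytopes. For each of its components $K$, the set $V_K$ is open and connected, and its projection to $Y_m$ is dense in $K$.
\end{lemma}

\begin{proof}
Let $g(y) \in E_n^0$ be the gradient of $w_m(\cdot,y)$ on the hyperplane $\{|d| = 1\}$. The convex function $\max_y w_m(\cdot,y)$ on this hyperplane has subdifferential $g(\BR_m(d))$ at $d$. For $d \in T_n^\circ$, the function $w_m(d,\cdot)$ is constant on $\BR_m(d)$, so $g$ is injective there by (G3). Thus $(d,y) \mapsto (d,g(y))$ is a proper continuous bijection from $M_n$ onto the part of the graph of the subdifferential that lies over $T^\circ_n$. By the theorem of \cite{Mi1962}, $(d,g) \mapsto d+g$ is a homeomorphism from the whole graph onto the hyperplane. This proves the first statement.

For a nonempty face $\Phi$ of $Y_m$, let $\Delta_\Phi \equiv \{d \in T_n^\circ \mid \Phi \subset \BR_m(d)\}$, a convex set. Let $\mathcal{F}$ be the collection of faces with $\Delta_\Phi \neq \emptyset$. Let $\Phi^+$ and $\Phi^{++}$ be the deterring and the strictly deterring plans in $\Phi$. Then
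\[
A_m = \bigcup_{\Phi \in \mathcal{F}} \Phi^+, \qquad B_n^\circ = \bigcup_{\Phi \in \mathcal{F}} \Delta_\Phi \times \Phi^{++}.
\]
By (G2), $\Phi^{++}$ is dense in the polytope $\Phi^+$. Suppose $\Phi, \Psi \in \mathcal{F}$ and $\Phi^+$ meets $\Psi^+$. Then (G2) applied to $\Phi \cap \Psi$ shows that the convex set $\Delta_{\Phi\cap\Psi} \times (\Phi \cap \Psi)^{++}$ meets both $\Delta_\Phi \times \Phi^{++}$ and $\Delta_\Psi \times \Psi^{++}$. So $V_K$ is connected. It is open because $K$ is open in $A_m$.
\end{proof}

\subsection{The degree of a component}
Choose a continuous map $p_n: Y_m \to T_n^\circ$ such that
\begin{equation}\label{approx}
\ell_n(p_n(y), y) < \min_{d \in T_n} \ell_n(d,y) + \kappa \quad \text{for all } y \in Y_m.
\end{equation}
For instance, one can weight the vertices of $T_n$ by a sufficiently sharp logit rule. Define the vector field $\nu_n: B_n \to E_n^0$ by $\nu_n(d,y) \equiv p_n(y) - d$. At a zero of $\nu_n$ we have $d \in T_n^\circ$, and $y$ deters strictly by (G4) and \eqref{approx}. The zeros of $\nu_n$ therefore form a compact subset of $B_n^\circ$.

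\begin{definition}
The \textit{degree} of a component $K$ of $A_m$, denoted $\deg(K)$, is the absolute value of the Brouwer degree of $\nu_n$ on $V_K$ over $0$. When $E_n^0 = \{0\}$, the set $V_K$ is a point and $\deg(K) = 1$.
\end{definition}

A linear homotopy shows that the degree does not depend on the choice of $p_n$.

\begin{example}\label{example}
Player 1 chooses $Out$, which ends the game with payoffs $0$, or one of $A$ and $B$. Player 2 then chooses a column of the table below, without knowing which of $A$ and $B$ was played.
\[
\begin{array}{c|cccc}
 & c_1 & c_2 & c_3 & c_4 \\ \hline
A & -1,\,0 & 2,\,-1 & -1,\,-3 & -1,\,-6 \\
B & -1,\,0 & -1,\,3 & -1,\,5 & 2,\,6
\end{array}
\]
Take the outcome $Out$, and identify $T_1$ with the weight $t \in [0,1]$ on $B$. The graph $M_1$ is a staircase along which player 2 passes from $c_1$ to $c_4$, switching at $t = 1/4, 1/2, 3/4$. A plan deters if neither $c_2$ nor $c_4$ has probability above $1/3$. So $A_2$ has two components: $K$, which contains $c_1$, and $K'$, which contains $c_3$.

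The set $V_K$ is an arc from $t = 0$ to $t = 1/4$. The field $\nu_1$ is positive at the first end, and negative at the second, where $A$ has zero loss. The set $V_{K'}$ is an arc from $t = 1/2$, where $A$ has zero loss and $\nu_1$ is negative, to $t = 3/4$, where $B$ has zero loss and $\nu_1$ is positive. Both components have degree $1$.
\end{example}

\section{Sequential Robustness and Stability}\label{main}

\subsection{The characterization}

\begin{theorem}\label{mainthm}
Let $\Gamma$ be a two-player game tree with perfect recall and let $u$ be generic.
\begin{enumerate}
\item For a nonempty, closed and connected set $C$ of admissible equilibria, the following are equivalent:
\begin{enumerate}
\item $C$ is sequentially robust;
\item for some equilibrium outcome, $C = K_1 \times K_2$, where each $K_m$ is a component of $A_m$ with nonzero degree;
\item $C$ is stable.
\end{enumerate}
\item For an equilibrium outcome $P$, the following are equivalent:
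\begin{enumerate}
\item $P$ is sequentially robust;
\item each of $A_1$ and $A_2$ has a component with nonzero degree;
\item $P$ is the outcome of a stable set.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}
In two-player games with generic payoffs, a solution concept that satisfies Axioms A, B and I selects only stable sets. One that satisfies Axioms B and I selects only stable outcomes.
\end{corollary}

The theorem follows from two propositions, both stated for a fixed equilibrium outcome. The first says that an embedding can discard all components of degree zero, and can confine sequential equilibria to any chosen part of each remaining component. The second connects the two degrees to the full graph of perturbed equilibria.

\begin{proposition}\label{selection}
For each $m$ and each component $K$ of $A_m$ with nonzero degree, choose a nonempty, relatively open subset of $K$. Let $O_m$ be the union of the chosen sets. If $C \subset Y_1 \times Y_2$ is closed and disjoint from $O_1 \times O_2$, then there is an embedding with at most four outsiders in which no sequential profile has its image in $C$.
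\end{proposition}

\begin{proposition}\label{stable}
If $K_1$ and $K_2$ are components of $A_1$ and $A_2$ with nonzero degree, then $K_1 \times K_2$ contains a stable set.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We prove (1). The implication from (c) to (a) is (S2). Assume (a). Since $C$ is connected and there are finitely many equilibrium outcomes, $C$ has a single outcome. Being admissible, it lies in $A_1 \times A_2$, and hence in a product $K_1 \times K_2$ of components. If one of the two degrees were zero, or if the closed set $C$ were a proper subset of $K_1 \times K_2$, we could choose $O_1 \times O_2$ disjoint from $C$. Proposition \ref{selection} would then contradict (a). So (b) holds. Finally, assume (b). By Proposition \ref{stable}, $C$ contains a stable set. By (S1) and the implications just proved, this stable set is itself a product of components, so it equals $C$.

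In (2), (a) implies (b) by Proposition \ref{selection} with $C = Y_1 \times Y_2$. Proposition \ref{stable} shows that (b) implies (c), and (S2) shows that (c) implies (a).
\end{proof}

The idea of the proof of Proposition \ref{stable} is as follows. By (G1), small changes in play on the path can absorb the effect of any small perturbation on the players' indifference along the path. What remains is one complementarity problem for each player's deviations. After each is rescaled by the size of that player's trembles, the two problems separate in the limit, and their degrees are $\deg(K_1)$ and $\deg(K_2)$ up to sign. The details are in subsection \ref{proofstable}. We now turn to Proposition \ref{selection}.

\subsection{The embedding}
The outsiders will approximate the map in the next lemma, which is proved in subsection \ref{proofhopf}.

\begin{lemma}\label{hopf}
Let $O_m$ be as in Proposition \ref{selection}. There is a continuous map $\varphi_n: T_n \times Y_m \to T_n$ such that, for all $(d,y) \in B_n$:
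\begin{enumerate}
\item if $y$ does not deter strictly, then $\varphi_n(d,y) = p_n(y)$;
\item if $\varphi_n(d,y) = d$, then $y \in O_m$.
\end{enumerate}
\end{lemma}

Fix $\delta \in (0,1)$. Let $R_n$ be a finite, $\delta^2$-dense subset of the compact convex set
\[
\{d \in d(X_n) \mid |d| \ge \delta\} \times Y_m .
\]
Its elements are called \textit{reports}. For $r = (d,y) \in R_n$ put $\theta(r) \equiv \varphi_n(d/|d|, y)$, and fix $\sigma^r \in \Sigma_n$ with $d(\sigma^r) = \delta\, \theta(r)$. Such a strategy is obtained by mixing $x_n^*$ with a plan whose deviation part is $\theta(r)$.

The game $\Gamma^\delta$ has two outsiders for each player $n$, his \textit{forecaster} and his \textit{agent}. Nobody observes anything beyond his own moves and what is stated below.

\begin{enumerate}
\item Each player $n$ names a pure strategy $s_n \in S_n$. If $d(s_n) \neq 0$, he is called a \textit{deviator}, and he then chooses whether to \textit{confirm} or to \textit{delegate}.
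\item If $n$ is a deviator, his forecaster and his agent learn this fact and choose reports $r_n$ and $r_n'$ in $R_n$, respectively.
\item If $n$ is a deviator and $m$ is not, then $m$ learns this fact. He replaces $s_m$ by any pure strategy that agrees with $s_m$ at all on-path information sets.
\end{enumerate}

A player who delegates is assigned the strategy $\sigma^{r'_n}$. Any other player is assigned his last chosen pure strategy. Let $(x_1,x_2)$ be the plans of the assigned strategies. Player $n$ receives $U_n(x_n,x_m)$. If $n$ is a deviator, his forecaster receives $-\Vert r_n - (d(x_n), x_m)\Vert^2$ and his agent receives $-\Vert r'_n - r_n \Vert^2$. Otherwise both receive $0$.

On pure strategies of $\Gamma^\delta$, let $f_n$ be $s_n$ if $n$ confirms, $\sigma^{r'_n}$ if he delegates, and his planned replacement of $s_n$ if he is not a deviator. Extend $f_n$ multiaffinely. Condition (E1) holds because $n$ can secure any pure strategy. Condition (E2) holds on pure profiles: the only case to check is that nobody deviates, and then replacements do not affect payoffs, by \eqref{fact}. It extends to mixed profiles because $f_1$ and $f_2$ depend on disjoint sets of players. Hence $\Gamma^\delta$ is an embedding, and realization equivalent profiles have the same image.

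\begin{proof}[Proof of Proposition \ref{selection}]
Consider a sequential equilibrium of $\Gamma^\delta$ whose image $(y_1,y_2)$ lies in $Y_1 \times Y_2$. The image is an equilibrium, so both plans deter. A deviator is assigned a plan with $|d(x_n)| \ge \delta$, while $d(y_n) = 0$. Hence each player is a deviator with probability zero.

Fix $n$ and write $y \equiv y_m$. Take completely mixed behavior profiles that justify the beliefs. Along a subsequence, the distribution of $n$'s choices in stage 1, conditional on his being a deviator, converges to some $\mu$. Different players randomize independently. So $\mu$ is the belief about $n$ held by his forecaster, by his agent, and by $m$ at all his information sets in stage 3, and their beliefs about anyone else are given by the equilibrium strategies.

Let $\bar\theta$ be the expectation of $\theta(r'_n)$. Let $\bar x$ be the expected plan assigned to $n$ under $\mu$. Then
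\[
\bar d \equiv d(\bar x) = \mu(\text{delegate})\, \delta \bar\theta + \sum_{s} \mu(s, \text{confirm})\, d(s), \qquad |\bar d| \ge \delta .
\]
Let $\Lambda$ be the maximum of $|\ell_n|$ on $T_n \times Y_m$. Sequential rationality has three consequences.

\medskip
\noindent\textit{The deviator.} After naming $s$, he gets $v_n - \ell_n(d(s),y)$ by confirming and $v_n - \delta \ell_n(\bar\theta,y)$ by delegating. If $\ell_n(d(s),y) > \delta\Lambda$, his probability of confirming $s$ tends to zero along the sequence, and so $\mu(s,\text{confirm}) = 0$. Since $|d(s)| \ge 1$ whenever $d(s) \neq 0$, we can write
\begin{equation}\label{decomp}
\bar d/|\bar d| = \alpha \bar\theta + \rho, \qquad \alpha \in [0,1], \quad \rho \in D_n, \quad 0 \le \ell_n(\rho,y) \le \delta\Lambda .
\end{equation}

\noindent\textit{The responder.} Suppose $m$ has named $s_m$, with skeleton $k$. In stage 3 he can obtain $k * y'$ for any $y' \in Y_m$, and he replies optimally to $\bar x$. The equilibrium average of $k$ is $k_m^*$. Averaging over $s_m$ gives $U_m(y,\bar x) \ge U_m(y', \bar x)$ for all $y' \in Y_m$. By Lemma \ref{basic}, $y \in \BR_m(\bar d)$. Hence $(\bar d/|\bar d|, y) \in B_n$.

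\medskip
\noindent\textit{The outsiders.} The forecaster's report does not affect $(d(x_n),x_m)$, whose expectation is $(\bar d, y)$. He therefore uses only reports within $\delta^2$ of $(\bar d,y)$. The agent uses only reports nearest to the forecaster's mean report, and these are within $2\delta^2$ of $(\bar d,y)$. Since $|\bar d| \ge \delta$, the error after normalization is $O(\delta)$. By uniform continuity of $\varphi_n$, the distance from $\bar\theta$ to $\varphi_n(\bar d/|\bar d|, y)$ tends to zero with $\delta$, uniformly over the equilibria considered.

\medskip
Suppose now that every $\Gamma^\delta$ has a sequential profile with image in $C$. Take $\delta \to 0$ along a sequence on which the images and all terms in \eqref{decomp} converge, for both players. For each $n$, the limit gives $(d,y) \in B_n$, $\alpha \in [0,1]$ and $\rho \in D_n$ with
\[
d = \alpha\, \varphi_n(d,y) + \rho, \qquad \ell_n(\rho,y) = 0 .
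\]
If $\rho \neq 0$, the minimum of $\ell_n(\cdot,y)$ on $T_n$ is zero. Lemma \ref{hopf} and \eqref{approx} then give $\ell_n(d,y) = \alpha\, \ell_n(p_n(y),y) < \kappa$, contrary to (G4). So $\rho = 0$ and $\alpha = 1$, and Lemma \ref{hopf} gives $y \in O_m$. The limit of the images thus belongs both to $C$ and to $O_1 \times O_2$, a contradiction.
\end{proof}

\subsection{Three players}\label{three}
With two players, a responder knows who has deviated. With three he may not, and the next example shows that embeddings cannot then control whom he suspects.

Add a third player to Example \ref{example}. After $Out$, player 3 chooses $Stay$, which ends the game with payoffs $0$, or $Go$. After $Go$ player 2 moves, and he cannot distinguish this history from $A$ and $B$. His payoffs after $Go$ are $0, -5, 0, 3$ from $c_1, c_2, c_3, c_4$. Player 1 receives $0$ after $Go$. Player 3 receives $-1$ if $Go$ is played and $0$ otherwise.

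\begin{proposition}\label{threeprop}
For all terminal payoffs in a neighborhood of these, the equilibria in which player 1 chooses $Out$, player 3 chooses $Stay$ and player 2 uses only $c_1$ and $c_2$ form a closed, connected and sequentially robust set of admissible equilibria. No stable set has the outcome $(Out, Stay)$.
\end{proposition}

\begin{remark}
The proof shows that this set contains the image of a proper equilibrium of every embedding. The failure of Theorem \ref{mainthm} for three players therefore persists if sequential equilibrium is replaced by quasi-perfect equilibrium.
\end{remark}

\section{Appendix}

\subsection{Constructing equilibria near a given outcome}\label{construct}
This subsection uses only (G1). For $n = 1,2$, let $e_n$ be a nonnegative flow with $\e_n \equiv e_n(\emptyset) < 1$, let $\rho_n \in E_n$ and let $y_n \in Y_n$. Define
\begin{equation}\label{ansatz}
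k_n \equiv (1-\e_n) k_n^* + o_n + J_n \rho_n, \qquad x_n \equiv e_n + k_n * y_n,
\end{equation}
where $o_n \in L_n$ is determined by the condition $U_m(o * y_m, x_n) = 0$ for all $o \in L_m$. By (G1), this condition has a unique solution. Define the linear functional $\lambda_n$ on $E_n$ by
\[
\lambda_n(\rho) \equiv -U_n\big((J_n\rho) * y_n,\, x_m\big).
\]
All these objects are continuous, semi-algebraic functions of $(e,\rho,y)$. If $e_m = 0$ and $\rho_m = 0$, then $o_m = 0$, $x_m = y_m$ and $\lambda_n = \ell_n(\cdot,y_m)$.

\begin{lemma}\label{sufficient}
Suppose that $e$ and $\rho$ are sufficiently small and that, for $n = 1,2$,
\[
\rho_n \in D_n, \qquad \lambda_n \ge 0 \text{ on } D_n, \qquad \lambda_n(\rho_n) = 0, \qquad y_m \in \BR_m(d(e_n) + \rho_n).
\]
Then $(k_n * y_n)/(1-\e_n)$ is a plan and is a best reply to $x_m$, for each $n$.
\end{lemma}

\begin{proof}
The skeleton $k_n$ is nonnegative, since $k_n^*$ is positive on path sequences and $\rho_n \in D_n$. Any plan multiplied by $1-\e_n$ has the form $k * y'$, where $k = k_n + o + J_n(\rho' - \rho_n)$ is nonnegative, $o \in L_n$ and $\rho' \in D_n$. Since $y_n \in \BR_n(d(x_m))$, Lemma \ref{basic} and the definition of $o_m$ give
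\[
U_n(k * y', x_m) \le U_n(k * y_n, x_m) = U_n(k_n * y_n, x_m) - \lambda_n(\rho') \le U_n(k_n * y_n, x_m). \qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{generic}}\label{proofgeneric}
The set of payoffs at which one of the assertions fails is semi-algebraic. It is therefore enough to show that it is null, as its closure is then null too. For an outcome $P$, let $\Gamma_P$ be the tree of nodes reached with positive probability. There are finitely many such trees. For almost all $u$, the game $\Gamma$ and all the games $\Gamma_P$ have finitely many equilibrium outcomes (\cite{KW1982}, Theorem 2). We consider only such $u$.

\medskip
\noindent\textit{Proof of (G1).} The pair $(k_1^*,k_2^*)$ is a completely mixed equilibrium of $\Gamma_P$. Suppose $U_n(\cdot,o_m)$ vanishes on $L_n$ for some nonzero $o_m \in L_m$. Then $(k_n^*, k_m^* + t o_m)$ is an equilibrium of $\Gamma_P$ for all small $t$, and these equilibria have distinct outcomes, which is impossible. So $o_m \mapsto U_n(\cdot,o_m)$ is injective for both $n$. It follows that $\dim L_1 = \dim L_2$ and that both forms are nondegenerate.

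\medskip
\noindent\textit{Proof of (G2).} Fix a tree $\Gamma_P$, the payoffs on it, one of its finitely many completely mixed equilibria, and a face $\Phi$ of the corresponding $Y_m$. We need $\max_{y \in \Phi} \min_{d \in T_n} \ell_n(d,y) \neq 0$. Add $t$ to $u_n(z)$ whenever $\tau_n(z)$ is a deviation sequence. These nodes lie outside $\Gamma_P$. The change lowers $\ell_n(d,y)$ by $t$ times the probability that a deviation of $n$ occurs, when he uses a plan with deviation part $d$ against $y$. This probability is bounded away from zero on $T_n \times Y_m$. So the max-min is strictly decreasing in $t$, and Fubini's theorem shows that it vanishes only on a null set.

\medskip
\noindent\textit{Proof of (G3).} Let $W$ be the space of directions of a face of $Y_m$. It consists of the flows supported on a certain set of response sequences, so only finitely many such spaces occur for a given tree $\Gamma_P$. For a nonzero $x \in W$, take a maximal sequence $\tau$ with $x(\tau) \neq 0$. By the flow equations, no information set $h$ has $\tau_h = \tau$. Hence $\tau = \tau_m(z)$ for some $z$. For $d \in D_n^\circ$, it follows that $w_m(d,x)$ is a nonzero linear function of $u$.

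Thus $(d,u) \mapsto w_m(d,\cdot)|_W$ is a submersion from $D^\circ_n \times \R^{\N\times Z}$ to the dual $W^*$. By Sard's theorem, for almost all $u$ the linear map $E_n \to W^*$, $d \mapsto w_m(d,\cdot)|_W$, is onto whenever it has a zero in $D_n^\circ$. If the face is $\BR_m(d)$ with $d \in T_n^\circ$, then $d$ is such a zero. The transposed map is then injective, which is (G3).

\medskip
\noindent\textit{Proof of (G4).} Since $B_n$ is compact, it suffices to exclude a point $(d,y_m) \in B_n$ with $\ell_n(d,y_m) = 0$. By (G2) there is a strictly deterring $y_n \in Y_n$. Apply Lemma \ref{sufficient} with $e = 0$, $\rho_n = td$ and $\rho_m = 0$. Here $\lambda_n = \ell_n(\cdot,y_m)$, and $\lambda_m$ is positive on $T_m$ for small $t > 0$. So we obtain an equilibrium for every small $t$. The probability that a deviation of $n$ occurs in it is a positive multiple of $t$. This contradicts the finiteness of the set of equilibrium outcomes. \qed

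\subsection{Proof of Lemma \ref{hopf}}\label{proofhopf}
If $E_n^0 = \{0\}$, then $T_n$ and $M_n$ are points, and $\varphi_n(d,y) \equiv p_n(y)$ has the required properties. Assume $E_n^0 \neq \{0\}$ and fix a component $K$ of $A_m$. By Lemma \ref{structure} we may regard $V_K$ as a connected open subset of $E^0_n$. Choose a closed ball in $V_K$. If $\deg(K) \neq 0$, choose it so that $y \in O_m$ at all its points $(d,y)$, which is possible because the projection of $V_K$ is dense in $K$.

After a small change on a compact subset of $V_K$, the field $\nu_n$ has finitely many zeros in $V_K$. As $V_K$ is connected, composing with a compactly supported homeomorphism of $V_K$ moves all of them into the interior of the ball. Neither step changes the degree. If $\deg(K) = 0$, Hopf's theorem allows us to change the field inside the ball so that it has no zeros there.

Doing this for every $K$, we obtain a continuous field $\nu': B_n \to E_n^0$ that equals $\nu_n$ outside a compact set $H \subset B_n^\circ$, and whose zeros all satisfy $y \in O_m$. Choose $t_0 \in (0,1]$ such that $d + t_0 \nu'(d,y) \in T_n$ on $H$. Choose a continuous function $t: B_n \to [t_0,1]$ equal to $t_0$ on $H$ and to $1$ on $B_n \setminus B_n^\circ$. On $B_n$, define
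\[
\varphi_n(d,y) \equiv d + t(d,y)\, \nu'(d,y).
\]
Outside $H$ this is a convex combination of $d$ and $p_n(y)$, so $\varphi_n$ takes values in $T_n$. Properties (1) and (2) hold by construction. Extend $\varphi_n$ to $T_n \times Y_m$ by Tietze's theorem, followed by the nearest-point retraction onto $T_n$. \qed

\subsection{Proof of Proposition \ref{stable}}\label{proofstable}
Identify linear functionals on $E_n$ with vectors, and let $\Pi_n$ be the nearest-point projection from $E_n$ onto $D_n$. Define
\[
\psi_n(d,\theta,\lambda) \equiv d - \theta - \Pi_n(d - \theta - \lambda).
\]
Then $\psi_n(d,\theta,\lambda) = 0$ if and only if $d - \theta \in D_n$, $\lambda \ge 0$ on $D_n$, and $\lambda(d-\theta) = 0$.

Let $\hat M_n \equiv \{(d,y) \in D_n^\circ \times Y_m \mid y \in \BR_m(d)\}$. It is homeomorphic to $(0,\infty) \times M_n$, and hence to an open subset of $E_n$. Let $\Lambda$ bound $|\ell_n|$ on $T_n \times Y_m$ for both $n$, and fix $b > 1 + \Lambda/\kappa$. Choose a semi-algebraic open neighborhood $W_m$ of $K_m$ in $Y_m$ whose closure meets $A_m$ only in $K_m$. Put
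\[
\Omega_n \equiv \{(d,y) \in \hat M_n \mid |d| < b,\ y \in W_m\}, \qquad \Omega \equiv \Omega_1 \times \Omega_2 .
\]

\begin{claim}\label{apriori}
For each neighborhood $W'$ of $K_m$ there is $\gamma > 0$ with the following property. If $(d,y)$ lies in the closure of $\Omega_n$ in $\hat M_n$, $\theta \in T_n$, $\Vert \lambda - \ell_n(\cdot,y) \Vert \le \gamma$ and $\psi_n(d,\theta,\lambda) = 0$, then $|d| < b$ and $y \in W'$.
\end{claim}

\begin{proof}
Consider a limit $(d,y,\theta)$ of such points as $\gamma \to 0$. Then $y$ deters and belongs to a face in the collection $\mathcal{F}$ from the proof of Lemma \ref{structure}. So $y \in A_m \cap \mathrm{cl}(W_m) = K_m$. Moreover, $|d| \ge 1$ and $(d/|d|,y) \in B_n$. By (G4), $\kappa |d| \le \ell_n(d,y) = \ell_n(\theta,y) \le \Lambda$, so $|d| < b$. The claim follows by compactness.
\end{proof}

Let $Q_\e^\circ$ be the interior of $Q_\e$. For $\eta \in Q_\e^\circ$, let $e_n \equiv q_n(\eta_n)$, a strictly positive flow. Put $t_n \equiv |d(e_n)| > 0$ and $\theta_n \equiv d(e_n)/t_n \in T_n^\circ$. Given $\xi = ((d_1,y_2),(d_2,y_1)) \in \Omega$, let $\rho_n \equiv t_n(d_n - \theta_n)$, and let $k_n$, $x_n$ and $\lambda_n$ be as in subsection \ref{construct}. As $\e \to 0$, the differences $x_n - y_n$ and $\lambda_n - \ell_n(\cdot,y_m)$ tend to zero, uniformly in $\xi$ and $\eta$. Define
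\[
\Psi(\xi,\eta) \equiv \big(\psi_1(d_1,\theta_1,\lambda_1),\ \psi_2(d_2,\theta_2,\lambda_2)\big) \in E_1 \times E_2,
\]
and let $\mathcal{Z}_\e \subset \Omega \times Q_\e^\circ$ be the zero set of $\Psi$.

Take $\e$ small enough for Lemma \ref{sufficient} to apply, and for Claim \ref{apriori} to apply with $W' = W_m$. At a zero of $\Psi$ we have $d_n \in \theta_n + D_n$. So $d_n$ stays in a compact subset of $D_n^\circ$ while $\theta_n$ stays in a compact subset of $T_n^\circ$. Together with Claim \ref{apriori}, this shows that $\proj: \mathcal{Z}_\e \to Q_\e^\circ$ is proper.

\begin{claim}\label{product}
For $\eta \in Q_\e^\circ$, the degree of $\Psi(\cdot,\eta)$ on $\Omega$ over $0$ is $\pm \deg(K_1)\deg(K_2)$.
\end{claim}

\begin{proof}
First deform each $\lambda_n$ linearly to $\ell_n(\cdot,y_m)$. Then deform each $\theta_n$ linearly to $p_n(y_m)$. By the argument just given, the zeros remain in a compact subset of $\Omega$. The resulting map is the product of the maps $(d,y) \mapsto \psi_n(d,p_n(y),\ell_n(\cdot,y))$ on $\Omega_n$.

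At a zero of the $n$-th factor we have $|d| \ge 1$ and $(d/|d|,y) \in B_n$. Hence $\ell_n(p_n(y),y) = \ell_n(d,y) \ge \kappa$, and $y$ deters strictly by \eqref{approx}. This forces $d = p_n(y)$. The zeros are therefore exactly the zeros of $\nu_n$ in $V_{K_m}$.

Near them, $d - p_n(y) - \ell_n(\cdot,y)$ is in the interior of the polar cone of $D_n$, so the factor equals $d - p_n(y)$. Write $d = td'$ with $t = |d|$. The factor becomes $(t-1)d' - \nu_n(d',y)$. Deforming the vector $d'$ in the first term to a fixed point of $T_n$ does not change the zeros. The degree of the factor is thus $\pm\deg(K_m)$.
\end{proof}

Let $j \equiv \dim Q_\e$, let $\zeta$ generate the compactly supported cohomology $H_c^j(Q_\e^\circ)$, and let $\omega$ generate the top cohomology of $E_1 \times E_2$ relative to the complement of $0$. The class $\Psi^*\omega$ is supported on $\mathcal{Z}_\e$. Taking the cup product with it and integrating over the oriented manifold $\Omega \times Q_\e^\circ$ defines a linear functional on $H_c^j(\mathcal{Z}_\e)$. Its value at $\proj^*\zeta$ is, up to sign, the degree in Claim \ref{product} (cf.\ the transfer of \cite{D1976}). Therefore $\proj^*\zeta \neq 0$.

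Let $\iota_n: X_n \to \Sigma_n$ be a continuous, piecewise linear right inverse of $q_n$. To $(\xi,\eta) \in \mathcal{Z}_\e$ assign the pair $(\eta,\sigma)$, where
\[
\sigma_n \equiv \eta_n + (1-\e_n)\, \iota_n\!\left(\frac{k_n * y_n}{1-\e_n}\right).
\]
Then $q_n(\sigma_n) = x_n$. Since $d(e_n) + \rho_n = t_n d_n$, Lemma \ref{sufficient} shows that $\sigma$ is an equilibrium of $G(\eta)$. The set $\mathcal{Z}'_\e$ of these pairs is semi-algebraic and proper over $Q_\e^\circ$. The projection from $\mathcal{Z}_\e$ factors through it, so $\proj^*\zeta \neq 0$ in $H_c^j(\mathcal{Z}'_\e)$. By Claim \ref{apriori}, each limit point $(0,\sigma)$ of $\mathcal{Z}'_\e$ has $q(\sigma) \in K_1 \times K_2$.

All of this holds for every sufficiently small $\e$. Apply Hardt's triviality theorem (\cite{BCR1998}, Theorem 9.3.2) to the function $\max_n \e_n$ on $\mathcal{Z}'_\e$. It shows that, for small $\e$, each of the finitely many components of $\mathcal{Z}'_\e$ has a nonempty and connected part over $Q^\circ_{\e'}$ for every $\e' \le \e$. Choose a component on which $\proj^*\zeta \neq 0$, and let $\mathcal{X}$ be its closure. Then $\mathcal{X} \setminus \partial\mathcal{X}$ is that component, so $\mathcal{X}$ satisfies both conditions in the definition of stability. The stable set it defines is contained in $K_1 \times K_2$. \qed

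\subsection{Proof of Proposition \ref{threeprop}}\label{proofthree}
Let $\alpha$, $\beta$ and $\gamma$ be the probabilities of the histories $A$, $B$ and $(Out,Go)$. Up to a common constant, player 2's payoffs from his four actions are
\[
0, \qquad -\alpha + 3\beta - 5\gamma, \qquad -3\alpha + 5\beta, \qquad -6\alpha + 6\beta + 3\gamma .
\]
Each payoff comparison below holds with a margin, which for player 2 is proportional to $\alpha+\beta+\gamma$. The argument therefore applies to all nearby payoffs.

The set in the statement is a closed segment. The strategy $Out$ is the unique best reply to $c_1$, and $Stay$ is the unique best reply to $Out$. Both $c_1$ and $c_2$ are best replies to a completely mixed profile with $\beta/\alpha$ near $1/3$ and $\gamma/\alpha$ small. So the set consists of admissible equilibria.

\medskip
\noindent\textit{The outcome is not stable.} Perturb the game so that each strategy of player 1 has probability at least $\e/10$ and each strategy of the other players has probability at least $\e$. By (S1), it suffices to exclude equilibria whose outcomes converge to $(Out,Stay)$ as $\e \to 0$. In such equilibria $Go$ has minimal probability, so $\gamma/\e \to 1$.

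Suppose $\alpha > \e/10$. Then $A$ is at least as good as $Out$, so $c_2$ has probability above $1/4$ and is a best reply. Comparing it with $c_1$ gives $\beta > \gamma > \e/10$. So $B$ is at least as good as $Out$, and $c_4$ is also a best reply. This is impossible, because $c_3$ is strictly better than the even mixture of $c_2$ and $c_4$ after each of the three histories.

Hence $\alpha = \e/10 \le \gamma/9$. Then $c_4$ is player 2's unique best reply, so $B$ is player 1's unique best reply. This contradicts the convergence of the outcomes.

\medskip
\noindent\textit{The set is sequentially robust.} Fix an embedding, and let $k$ bound the number of pure strategies of each of its players. Put $\e_3 \equiv \e^{k+1}$, and $\e_i \equiv \e$ for every other player $i$, including the outsiders. For $i \neq 2$, let $h_i(s,\tilde\sigma)$ be the payoff of the pure strategy $s$ against $\tilde\sigma$. Let $h_2(s,\tilde\sigma)$ be player 2's payoff from $f_2(s,\tilde\sigma_O)$, computed with $\max(\alpha,2\beta)$ in place of the weight $\alpha$. Here $\alpha$, $\beta$ and $\gamma$ are those of $f(\tilde\sigma)$.

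The fixed point argument of \cite{My1978} uses only the continuity of these functions. It gives a profile $\tilde\sigma$ with $\tilde\sigma_i(s) \ge \e_i^k/k$ for all $i$ and $s$, such that
\[
h_i(s,\tilde\sigma) < h_i(s',\tilde\sigma) \implies \tilde\sigma_i(s) \le \e_i\, \tilde\sigma_i(s').
\]
Player $i$ puts probability at least $1 - k\e_i$ on maximizers of $h_i$. By (E1), for $i \in \{1,2,3\}$ these are mapped to maximizers of the corresponding payoff over all of $\Sigma_i$. Also by (E1), each pure strategy of player 1 in $G$ is the value of $f_1(\cdot,\tilde\sigma_O)$ at some pure strategy. So $\alpha \ge \e^k/k$, and $Out$ has positive probability. Hence $Stay$ is player 3's unique best reply and $\gamma \le k\e^{k+1} \le k^2 \e \alpha$.

In $h_2$, the weight of $B$ is at most half that of $A$, and the weight of $Go$ is negligible. For small $\e$, the actions $c_3$ and $c_4$ are therefore inferior to $c_1$ and have total probability at most $k\e$. So $B$ is inferior to $Out$, and $\beta \le k\e$. If $\alpha < 2\beta$, then $c_2$ is the unique maximizer for player 2. In that case $A$ is player 1's unique best reply and $\alpha \ge 1 - k\e$, a contradiction. Thus $\alpha \ge 2\beta$. This means that $h_2$ is player 2's true payoff and that $\tilde\sigma$ is $\e$-proper.

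A limit of these profiles as $\e \to 0$ is a proper equilibrium of the embedding, and hence a sequential profile (\cite{vD1984}; \cite{KM1986}). In its image, $\beta = \gamma = 0$ and player 2 uses only $c_1$ and $c_2$. If $\alpha > 0$, then player 2 chooses $c_1$, against which $A$ is inferior to $Out$. So $\alpha = 0$, and the image belongs to the set in the statement. \qed

\end{document}
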